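\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
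\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of flocking for the DSCS model]{A short proof of quantitative flocking for the Cucker-Smale model with time-delay and noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha, Wang, Wu and Zeng recently proved that the delayed stochastic Cucker-Smale (DSCS) model flocks in mean square, at a polynomial rate uniform in the number of particles, when the delay and the noise are small. We give a short, self-contained proof of their theorem and of its almost-sure counterpart. Adding the alignment force to the velocities is a doubly stochastic averaging, so it decreases every convex moment. The delay is compensated by the Bregman divergence between present and past velocities. These two facts give one differential inequality, valid from time zero, which controls both the $p$-th moment and the energy. The proof also reaches the endpoint decay exponent, which is optimal, and it does not need the restriction $p\ge4$.
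\end{abstract}

\keywords{Bregman divergence, Cucker-Smale model, multiplicative noise, stochastic flocking, time-delay}
\subjclass[2020]{60H10, 34K50, 60K35}

\maketitle

\section{Introduction}\label{sec:1}

In the Cucker-Smale (CS) model \cite{C-S}, each agent adjusts its velocity toward those of the others, with a communication weight that decays with distance:
\begin{equation}\label{A-1}
\omega(r)=(1+r^2)^{-\beta/2},\qquad r\ge0.
\end{equation}
For $0\le\beta\le1$, every solution of the deterministic model flocks \cite{C-S,H-L}. Erban, Haskovec and Sun \cite{E-H-S} added a reaction delay $\tau\ge0$ and multiplicative noise with intensities $\sigma^i\ge0$. We take the resulting DSCS model in the form used in \cite{H-W-W-Z}. For $i\in[N]:=\{1,\dots,N\}$, the position $\bx^i_t\in\R^d$ and the velocity $\bv^i_t\in\R^d$ solve
\begin{equation}\label{A-2}
\begin{cases}
\dd\bx^i_t=\bv^i_t\dd t,& t\ge0,\\[2pt]
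\dd\bv^i_t=\bF^i_{t-\tau}\dd t+\sqrt{\sigma^i}\,\Diag(\bF^i_{t-\tau})\dd\bB^i_t,& t\ge0,\\[2pt]
(\bx^i_s,\bv^i_s)=(\bphi^i_s,\bpsi^i_s),& s\in[-\tau,0],
\end{cases}
\end{equation}
where
\[
\bF^i_t:=\frac1N\sum_{j=1}^N\omega^{ij}_t(\bv^j_t-\bv^i_t),\qquad
\omega^{ij}_t:=\omega(|\bx^i_t-\bx^j_t|).
\]
The $\bB^i$ are independent $d$-dimensional Brownian motions relative to a filtration $(\cF_t)_{t\ge0}$, and $\Diag(z)$ is the diagonal matrix formed from the entries of $z$. With a bar denoting the average over $i$, the velocity and spatial fluctuations are
\[
\cE(t):=\E\Big[\frac1N\sum_{i=1}^N|\bv^i_t-\bar\bv_t|^2\Big],\qquad
\cX(t):=\E\Big[\frac1N\sum_{i=1}^N|\bx^i_t-\bar\bx_t|^2\Big].
\]

\begin{definition}[\cite{H-W-W-Z}]\label{D1.1}
A solution of \eqref{A-2} exhibits \emph{mean-square stochastic flocking} if $\cE(t)\to0$ as $t\to\infty$ and $\cX$ is bounded. It exhibits \emph{almost-sure stochastic flocking} if, with probability one,
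\[
\lim_{t\to\infty}\max_{i,j}|\bv^i_t-\bv^j_t|=0,\qquad
\sup_{t\ge0}\max_{i,j}|\bx^i_t-\bx^j_t|<\infty.
\]
\end{definition}

Ha, Wang, Wu and Zeng \cite{H-W-W-Z} proved both kinds of flocking for the weight \eqref{A-1} with $\beta<1$, small delay and small noise. This settled a problem left open in \cite{E-H-S}, and theirs is the only proof we know of. Its longest part is a bound on the $p$-th velocity moment, uniform in $t$ and $N$. There the delay errors carry weights $|\bv^i|^{p-2}$ evaluated at different times, and each error has to be compared with a pairwise dissipation. The energy is then treated by a separate Lyapunov functional. This suggests two questions:
\begin{itemize}
\item (Q1): Can one short computation give both the moment bound and the energy dissipation?
\item (Q2): What is the best decay exponent under a $p$-th moment condition?
\end{itemize}

Our answer to (Q1) has two ingredients. First, the map $(\bv^i)_i\mapsto(\bv^i+\bF^i)_i$ is given by a doubly stochastic matrix. The moment bound uses nothing else about the interaction, and the remaining estimates concern one particle at a time. Second, we measure the distance from $\bv^i_t$ to $\bv^i_s$ by the Bregman divergence of $|\cdot|^q$, for $q\in\{2,p\}$. This quantity already contains the weight $|\bv^i|^{q-2}$. Moreover, as a function of $\bv^i_t$ it differs from $|\bv^i_t|^q$ by an affine function, so the same It\^o computation applies to both. No estimate of velocity increments is needed, and the first delay intervals need no separate treatment.

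A scalar inequality for $\omega$ then yields
\[
\cE(t)\le C(1+t)^{-\gamma}\qquad\text{whenever}\quad\gamma\beta\le(p-2)(1-\beta).
\]
A two-particle example shows that this range cannot be enlarged, which answers (Q2).

Section~\ref{sec:2} describes earlier work and states the results. Section~\ref{sec:3} proves the dissipation inequality. Mean-square and almost-sure flocking are deduced in Sections~\ref{sec:4} and~\ref{sec:5}, and Section~\ref{sec:6} concludes.

\medskip
\noindent\textbf{Gallery of Notations:} We write $|\cdot|$ for the Euclidean norm and $\sigma^\infty:=\max_i\sigma^i$. Angle brackets denote the expectation of the average over all particle indices:
\[
\av{\xi^i}:=\E\Big[\frac1N\sum_i\xi^i\Big],\qquad
\av{\xi^{ij}}:=\E\Big[\frac1{N^2}\sum_{i,j}\xi^{ij}\Big].
\]
For a random configuration $\bZ=(\bz^i)_i$, we set $\|\bZ\|_q:=\av{|\bz^i|^q}^{1/q}$. We write $\bX_t=(\bx^i_t)_i$, $\bV_t=(\bv^i_t)_i$ and $\bF_t=(\bF^i_t)_i$. Centering, $\bZ\mapsto(\bz^i-\bar\bz)_i$, is a linear contraction for $\|\cdot\|_2$, and the usual variance identities read
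\begin{equation}\label{A-3}
\cE(t)=\|\bV_t\|_2^2-\E|\bar\bv_t|^2=\tfrac12\av{|\bv^i_t-\bv^j_t|^2}.
\end{equation}
Constants $C$ may vary from line to line. They never depend on $t$, $N$, $d$, $\tau$ or the $\sigma^i$.

\section{Preliminaries}\label{sec:2}

This section fixes the framework, records what we take from earlier work, and states the results.

\subsection{The DSCS model}\label{sec:2.1}
We work under the following framework $(\cF_A)$.
\begin{itemize}
\item $(\cF_A1)$: The weight $\omega$ is locally Lipschitz, and for some $\beta\in[0,1)$ and $c_\omega>0$,
\[
c_\omega(1+r)^{-\beta}\le\omega(r)\le1,\qquad r\ge0.
\]
\item $(\cF_A2)$: The history is $\cF_0$-measurable with continuous paths, and for some $p>2$ and $M<\infty$,
\[
\E\Big[\sup_{-\tau\le s\le0}\frac1N\sum_{i=1}^N
\big(|\bphi^i_s-\bar\bphi_s|^p+|\bpsi^i_s-\bar\bpsi_s|^p\big)\Big]\le M.
\]
\end{itemize}
The weight \eqref{A-1} with $0\le\beta<1$ satisfies $(\cF_A1)$ with $c_\omega=1$.

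We first normalize the data. Subtract from $(\bx^i_t,\bv^i_t)$ the vector $(\bar\bphi_t,\bar\bpsi_t)$ for $t\le0$, and the vector $(\bar\bphi_0+t\bar\bpsi_0,\bar\bpsi_0)$ for $t\ge0$. The new process is continuous and adapted. It has the same relative positions and velocities, and it solves \eqref{A-2} with the centered history. Hence we assume from now on that $\bar\bphi_s=\bar\bpsi_s=0$, so that
\begin{equation}\label{B-1}
\|\bX_s\|_p^p+\|\bV_s\|_p^p\le M,\qquad -\tau\le s\le0.
\end{equation}

The coefficients of \eqref{A-2} are locally Lipschitz and grow at most linearly, so there is a unique global strong solution \cite[Chapter 5]{M}. We also need the standard qualitative bound
\begin{equation}\label{B-2}
\E[Y_T^p]<\infty\quad\text{for all }T\ge0,\qquad
Y_T:=\sup_{-\tau\le t\le T}\max_i|\bv^i_t|.
\end{equation}
To see it, let $T_n:=\inf\{t\ge0:Y_t\ge n\}$ and $y_n(t):=\E[Y_{t\wedge T_n}^p]<\infty$. Since $|\bF^i_{t-\tau}|\le2Y_t$, the H\"older and Burkholder--Davis--Gundy inequalities give $y_n(t)\le A\,\E[Y_0^p]+A\int_0^ty_n(s)\dd s$ on $[0,T]$, with $A$ independent of $n$. Gronwall's and Fatou's lemmas yield \eqref{B-2}. This bound depends on $N$ and $T$, and it serves only to justify taking expectations.

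\subsection{Previous results}\label{sec:2.2}
The flocking theorem of \cite{E-H-S} assumes a uniform spectral gap for the communication matrix. The following result removed that assumption.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{H-W-W-Z}}]\label{T2.1}
Let $\omega$ be given by \eqref{A-1} with $0\le\beta<1$. Let the history be square-integrable in the supremum norm and satisfy $(\cF_A2)$ with $p\ge4$ and $p>2/(1-\beta)$. If $\sigma^\infty$ and $\tau$ are below positive thresholds depending only on $p$, then for each $\gamma>0$ with $\gamma\beta<(p-2)(1-\beta)$,
\[
\cE(t)\le C_\gamma(1+t)^{-\gamma},\qquad \cX(t)\le C_x,\qquad t\ge0,
\]
with constants independent of $N$. Almost-sure stochastic flocking also holds.
\end{theorem}

We use no result of \cite{H-W-W-Z}, but we keep its overall plan. One bounds the $p$-th moment of $\bv^i_t-\bar\bv_0$, deduces that positions grow at most linearly, discards the weakly interacting particles, and integrates against a polynomial weight. The discarding step goes back to the method of time-varying effective region for the kinetic CS model \cite{H-W,H-W-X}; see also Markou \cite{Ma}. Our inequality \eqref{D-2} is a pairwise version of it. In those kinetic works there is no delay or noise, and the velocity moments are monotone.

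Memory terms that compensate the delay appear in \cite{E-H-S,H-M,H-W-W-Z}, where they are integrals of past forces or past dissipation. Ours is built instead from the divergence of Bregman \cite{B}. For $q=2$ it has the form of the history energy in viscoelasticity \cite{D}. The comparison \eqref{C-3} below is familiar from the theory of the $p$-Laplacian (see, e.g., \cite{D-E}) and is close to \cite[Lemma 2.3]{H-W-W-Z}. We include its proof.

\subsection{Main results}\label{sec:2.3}
The next two theorems contain Theorem~\ref{T2.1}.

\begin{theorem}\label{T2.2}
For every $p>2$ there exist $\sigma_*=\sigma_*(p)>0$ and $\tau_*=\tau_*(p)>0$ with the following property. Suppose that $(\cF_A)$ holds, $\sigma^\infty\le\sigma_*$ and $0\le\tau\le\tau_*$.
\begin{enumerate}
\item[(i)] If $\gamma>0$ and $\gamma\beta\le(p-2)(1-\beta)$, then
\[
\cE(t)\le C_\gamma(1+t)^{-\gamma},\qquad t\ge0,
\]
where $C_\gamma$ depends only on $\gamma,p,c_\omega,M$.
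\item[(ii)] If $p>2/(1-\beta)$, then $\sup_{t\ge0}\cX(t)\le C_x$, where $C_x$ depends only on $\beta,p,c_\omega,M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2.3}
Under the hypotheses of Theorem~\ref{T2.2}\,(ii), the solution exhibits almost-sure stochastic flocking for every $N$. Moreover, almost surely all velocities converge to a common limit and all relative positions converge.
\end{theorem}

\begin{remark}\label{R2.1}
The range of $\gamma$ is optimal for the weight \eqref{A-1} with $0<\beta<1$. Take $N=2$, $d=1$, $\tau=\sigma^\infty=0$ and $\bx^1_0=\bx^2_0=0$. Let $\bv^1_0=-\bv^2_0=W/2$, where $\mathbb P(W\ge r)=r^{-p_1}$ for $r\ge1$ and $p_1>p$. Then $(\cF_A)$ holds. The differences $y=\bx^1-\bx^2$ and $u=\bv^1-\bv^2$ satisfy $\dot y=u$ and $\dot u=-\omega(|y|)u$. Hence $0\le y_t\le Wt$ and
\[
u_t=W-\int_0^{y_t}\omega(r)\dd r\ge W-\frac{(Wt)^{1-\beta}}{1-\beta}.
\]
Thus $u_t\ge W/2$ whenever $W\ge r_t:=\big(2t^{1-\beta}/(1-\beta)\big)^{1/\beta}$. For $t\ge1$ we get
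\[
\cE(t)=\tfrac14\E[u_t^2]\ge\tfrac1{16}r_t^{2-p_1}=c\,t^{-(p_1-2)(1-\beta)/\beta},\qquad c>0,
\]
and $p_1$ may be taken arbitrarily close to $p$.
\end{remark}

\section{Compensated moments and dissipation}\label{sec:3}

In this section $q$ is either $2$ or $p$, and the two cases are treated together.

\subsection{Preparatory estimates}\label{sec:3.1}
We measure dissipation by the loss in one averaging step:
\[
\cD_q(t):=\|\bV_t\|_q^q-\|\bV_t+\bF_t\|_q^q,\qquad t\ge-\tau.
\]

\begin{lemma}\label{L3.1}
We have $\cD_q(t)\ge0$ and $\cD_2(t)\ge\frac12\av{\omega^{ij}_t|\bv^i_t-\bv^j_t|^2}$.
\end{lemma}

\begin{proof}
Write $\bv^i_t+\bF^i_t=\sum_jP^{ij}\bv^j_t$, where $P^{ij}=\omega^{ij}_t/N$ for $j\ne i$ and each row of $P$ sums to one. The matrix $P$ is symmetric, and its entries are nonnegative because $0\le\omega\le1$. Jensen's inequality gives
\[
\sum_i|\bv^i_t+\bF^i_t|^q\le\sum_{i,j}P^{ij}|\bv^j_t|^q=\sum_j|\bv^j_t|^q,
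\]
which is the first claim. Next, $L:=I-P$ satisfies
\[
0\le z\cdot Lz=\frac1{2N}\sum_{i,j}\omega^{ij}_t(z^i-z^j)^2\le|z|^2,\qquad z\in\R^N.
\]
So the eigenvalues of $L$ lie in $[0,1]$, and $|z|^2-|Pz|^2=z\cdot(2L-L^2)z\ge z\cdot Lz$. Apply this to each of the $d$ velocity components, sum, divide by $N$ and take expectations.
\end{proof}

For $a,b,f\in\R^d$, we set $U(a):=|a|^q$ and
\[
H(a,b):=U(a)-U(b)-\nabla U(b)\cdot(a-b),\qquad
Q(a,f):=(|a|+|f|)^{q-2}|f|^2.
\]
Thus $H\ge0$ is the Bregman divergence of $U$. For $q=2$, we have $H(a,b)=|a-b|^2$ and $Q(a,f)=|f|^2$. In the next lemma, $a$ stands for the present velocity, $b$ for a past velocity, and $f$ for the force.

\begin{lemma}\label{L3.2}
There is a constant $K=K(p)\ge p(p-1)$ such that, for $q\in\{2,p\}$ and all $a,b,f\in\R^d$,
\begin{align}
\nabla U(a)\cdot f&\le U(b+f)-U(b)-K^{-1}Q(a,f)+KH(a,b),\label{C-1}\\
\big(\nabla U(a)-\nabla U(b)\big)\cdot f&\le KQ(a,f)+KH(a,b).\label{C-2}
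\end{align}
\end{lemma}

\begin{proof}
Here $C$ and the constants implicit in $\asymp$ depend only on $q$. The function $U$ is $C^2$, and the eigenvalues of $D^2U(z)$ lie between $q|z|^{q-2}$ and $q(q-1)|z|^{q-2}$. Taylor's formula therefore gives
\begin{equation}\label{C-3}
H(a+h,a)\asymp|h|^2\int_0^1(1-\theta)|a+\theta h|^{q-2}\dd\theta\asymp Q(a,h).
\end{equation}
For the second comparison, note that $|a+\theta h|\le|a|+|h|$ always. Also, $|a+\theta h|\ge\frac16(|a|+|h|)$ holds for $\theta\le\frac14$ if $|h|\le2|a|$, and for $\theta\ge\frac34$ otherwise.

Now put $h:=b-a$. The numbers $|a|+|h|$ and $|b|+|h|$ are within a factor $2$ of each other, so \eqref{C-3} yields
\begin{equation}\label{C-4}
H(b,a)\asymp Q(a,h)\asymp Q(b,-h)\asymp H(a,b).
\end{equation}
The definition of $H$ gives the identity
\[
\nabla U(a)\cdot f=U(b+f)-U(b)-\big[H(b+f,a)+H(b,a)\big]+2H(b,a).
\]
Since $|f|\le2\max\{|h+f|,|h|\}$, we have by \eqref{C-3}
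\[
Q(a,f)\le2^q\big(Q(a,h+f)+Q(a,h)\big)\le C\big[H(b+f,a)+H(b,a)\big].
\]
These two relations and \eqref{C-4} prove \eqref{C-1} for all large $K$. By the bound on $D^2U$, the left-hand side of \eqref{C-2} is at most
\[
C(|a|+|h|)^{q-2}|h|\,|f|\le C\max\{Q(a,h),Q(a,f)\}.
\]
Hence \eqref{C-4} also gives \eqref{C-2} for all large $K$.
\end{proof}

\subsection{Compensated moment functional}\label{sec:3.2}
With $K$ from Lemma~\ref{L3.2}, we set
\begin{equation}\label{C-5}
\lambda:=K+1,\qquad \sigma_*:=\frac1{2K^2},\qquad
\tau_*:=\frac1\lambda\log\Big(1+\frac1{4K^2}\Big).
\end{equation}
For $t\ge0$ and $-\tau\le s\le t$, we define
\[
\cH_q(t,s):=\av{H(\bv^i_t,\bv^i_s)},\qquad
\cR_q(t):=\lambda\int_{t-\tau}^te^{\lambda(s-t+\tau)}\cH_q(t,s)\dd s.
\]
Both quantities are nonnegative.

\begin{proposition}\label{P3.1}
Suppose that $(\cF_A)$ holds, $\sigma^\infty\le\sigma_*$ and $0\le\tau\le\tau_*$. Then, for $q\in\{2,p\}$ and $t\ge0$,
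\begin{equation}\label{C-6}
\ddt\Big(\|\bV_t\|_q^q+\cR_q(t)\Big)\le-\cD_q(t-\tau)-\cH_q(t,t-\tau)-\cR_q(t).
\end{equation}
\end{proposition}

\begin{proof}
Set $\cG(t):=\av{Q(\bv^i_t,\bF^i_{t-\tau})}\ge0$.

\medskip
\noindent$\bullet$ \textbf{Step A} (It\^o's formula): Fix $s\ge-\tau$ and let $t\ge\max\{s,0\}$. The function $H(\cdot,\bv^i_s)$ is the sum of $U$ and an affine function with $\cF_{\max\{s,0\}}$-measurable coefficients. Therefore $U(\bv^i_t)$ and $H(\bv^i_t,\bv^i_s)$ have the same It\^o correction, namely
\[
I^i_t:=\frac{\sigma^i}2\sum_{k=1}^d\partial_k^2U(\bv^i_t)\,(F^{i,k}_{t-\tau})^2
\le K\sigma^\infty Q(\bv^i_t,\bF^i_{t-\tau}),
\]
where $F^{i,k}$ is the $k$-th component of $\bF^i$. Taking expectations, we obtain
\begin{align*}
\ddt\|\bV_t\|_q^q&=\av{\nabla U(\bv^i_t)\cdot\bF^i_{t-\tau}+I^i_t},\\
\partial_t\cH_q(t,s)&=\av{\big(\nabla U(\bv^i_t)-\nabla U(\bv^i_s)\big)\cdot\bF^i_{t-\tau}+I^i_t}.
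\end{align*}
To justify this, observe that up to time $T$ both processes, their drifts, and the square roots of their quadratic variations are bounded by a multiple of $Y_T^q$. This is integrable by \eqref{B-2}. So the stochastic integrals have mean zero, and by dominated convergence $\cH_q$ and both right-hand sides are continuous in $(t,s)$.

Take $a=\bv^i_t$ and $f=\bF^i_{t-\tau}$ in Lemma~\ref{L3.2}. We use \eqref{C-1} with $b=\bv^i_{t-\tau}$ and \eqref{C-2} with $b=\bv^i_s$. Since $\sigma^\infty\le1$, this gives
\begin{align}
\ddt\|\bV_t\|_q^q&\le-\cD_q(t-\tau)-(K^{-1}-K\sigma^\infty)\cG(t)+K\cH_q(t,t-\tau),\label{C-7}\\
\partial_t\cH_q(t,s)&\le2K\cG(t)+K\cH_q(t,s).\label{C-8}
\end{align}

\medskip
\noindent$\bullet$ \textbf{Step B} (The memory term): Since $\cH_q(t,t)=0$, Leibniz' rule and \eqref{C-8} yield
\[
\cR_q'(t)\le-\lambda\cH_q(t,t-\tau)-(\lambda-K)\cR_q(t)+2K(e^{\lambda\tau}-1)\cG(t).
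\]
Add this to \eqref{C-7} and recall that $\lambda-K=1$. By \eqref{C-5}, the coefficient of $\cG(t)$ in the sum is
\[
-\frac1K+K\sigma^\infty+2K(e^{\lambda\tau}-1)\le-\frac1K+\frac1{2K}+\frac1{2K}=0.
\]
This proves \eqref{C-6}.
\end{proof}

\section{Mean-square stochastic flocking}\label{sec:4}

We now prove Theorem~\ref{T2.2} with the thresholds \eqref{C-5}, using Proposition~\ref{P3.1} once for each value of $q$.

\subsection{Velocity alignment}\label{sec:4.1}
Let $\gamma>0$ satisfy $\gamma\beta\le(p-2)(1-\beta)$.

\medskip
\noindent$\bullet$ \textbf{Step A} (Moment bounds): We have $H(a,b)\le C(|a|^q+|b|^q)$ and $e^{\lambda\tau}-1\le1$. Hence \eqref{B-1} gives $\|\bV_0\|_q^q+\cR_q(0)\le C$ for $q\in\{2,p\}$. By Lemma~\ref{L3.1}, the right-hand side of \eqref{C-6} is nonpositive. Taking $q=p$, we find $\|\bV_t\|_p\le C$ for all $t\ge0$. Together with \eqref{B-1} and $\bX_t=\bX_0+\int_0^t\bV_s\dd s$, this gives
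\begin{equation}\label{D-1}
\|\bV_{t-\tau}\|_p\le C,\qquad\|\bX_{t-\tau}\|_p\le C(1+t),\qquad t\ge0.
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Step B} (A lower bound for the dissipation): Put $m:=\gamma+p-2$. The condition on $\gamma$ says exactly that $\beta m\le p-2$. For any $\varepsilon>0$, one of the ratios $\omega(r)/\varepsilon$ and $\varepsilon/\omega(r)$ is at least one. Therefore, by $(\cF_A1)$,
\begin{equation}\label{D-2}
1\le\frac{\omega(r)}\varepsilon+\Big(\frac\varepsilon{\omega(r)}\Big)^m
\le\frac{\omega(r)}\varepsilon+C\varepsilon^m(1+r)^{p-2}.
\end{equation}
Take $r=|\bx^i_{t-\tau}-\bx^j_{t-\tau}|$, multiply by $\frac\varepsilon2|\bv^i_{t-\tau}-\bv^j_{t-\tau}|^2$ and apply $\langle\cdot\rangle$. By \eqref{A-3}, Lemma~\ref{L3.1}, H\"older's inequality and \eqref{D-1},
\begin{equation}\label{D-3}
\begin{aligned}
\varepsilon\cE(t-\tau)
&\le\cD_2(t-\tau)+C\varepsilon^{m+1}\big(1+2\|\bX_{t-\tau}\|_p\big)^{p-2}\|\bV_{t-\tau}\|_p^2\\
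&\le\cD_2(t-\tau)+C\varepsilon^{m+1}(1+t)^{p-2},
\end{aligned}
\end{equation}
with $C$ independent of $\varepsilon$.

\medskip
\noindent$\bullet$ \textbf{Step C} (Decay): Let $\cL:=\cE+\cR_2$, so that $\cL(0)\le C$ by Step A. The symmetry of the weights gives $\sum_i\bF^i_t=0$. Thus $\bar\bv_t$ is a stochastic integral, and It\^o's isometry shows that
\[
\ddt\E|\bar\bv_t|^2=\frac1N\av{\sigma^i|\bF^i_{t-\tau}|^2}\ge0.
\]
Hence \eqref{A-3} and \eqref{C-6} with $q=2$ imply
\begin{equation}\label{D-4}
\cL'(t)\le-\cD_2(t-\tau)-\cH_2(t,t-\tau)-\cR_2(t).
\end{equation}
Since $\cH_2(t,t-\tau)=\|\bV_t-\bV_{t-\tau}\|_2^2$ and centering is a contraction, we have $\cE(t)\le2\cE(t-\tau)+2\cH_2(t,t-\tau)$. For $0<\varepsilon\le1$, it follows from \eqref{D-3} and \eqref{D-4} that
\[
\frac\varepsilon2\cL(t)\le\varepsilon\cE(t-\tau)+\cH_2(t,t-\tau)+\cR_2(t)
\le-\cL'(t)+C\varepsilon^{m+1}(1+t)^{p-2}.
\]
At time $t$, we choose $\varepsilon=t_0/(t_0+t)$ with $t_0:=2(\gamma+1)$. Then
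\[
\cL'(t)+\frac{\gamma+1}{t_0+t}\,\cL(t)\le\frac{C}{(t_0+t)^{\gamma+1}},
\qquad\text{that is,}\qquad
\ddt\Big[(t_0+t)^{\gamma+1}\cL(t)\Big]\le C.
\]
Integration over $[0,t]$ gives $\cE(t)\le\cL(t)\le C_\gamma(1+t)^{-\gamma}$. This proves Theorem~\ref{T2.2}\,(i). \qed

\subsection{Spatial cohesion}\label{sec:4.2}
The condition $p>2/(1-\beta)$ is equivalent to $2\beta<(p-2)(1-\beta)$. Hence part (i) applies with some $\gamma>2$ depending only on $p$ and $\beta$. Since $\bx^i_t-\bar\bx_t$ has time derivative $\bv^i_t-\bar\bv_t$, Minkowski's inequality yields
\[
\cX(t)^{1/2}\le\cX(0)^{1/2}+\int_0^\infty\cE(s)^{1/2}\dd s
\le M^{1/p}+\frac{2C_\gamma^{1/2}}{\gamma-2}.
\]
This proves Theorem~\ref{T2.2}\,(ii). \qed

\section{Almost-sure stochastic flocking}\label{sec:5}

We prove Theorem~\ref{T2.3}. Fix $N$ and let $S_t:=\max_{i,j}|\bv^i_t-\bv^j_t|$. By \eqref{A-3}, $\E[S_t^2]\le2N^2\cE(t)$. Theorem~\ref{T2.2}\,(i) with $\gamma>2$ therefore gives
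\begin{equation}\label{E-1}
\E\int_0^\infty\big(S_t+S_t^2\big)\dd t<\infty.
\end{equation}
In particular, $\int_0^\infty S_t\dd t<\infty$ almost surely. So every relative position $\bx^i_t-\bx^j_t$ converges and is bounded.

For the velocities, we write
\[
\bv^i_t=\bv^i_\tau+\int_\tau^t\bF^i_{s-\tau}\dd s
+\sqrt{\sigma^i}\int_\tau^t\Diag(\bF^i_{s-\tau})\dd\bB^i_s,\qquad t\ge\tau,
\]
and use $|\bF^i_s|\le S_s$. By \eqref{E-1}, the first integral converges almost surely as $t\to\infty$, and the second is a martingale bounded in $L^2$. Thus each $\bv^i_t$ converges almost surely, and so does $S_t$. Since $S_t$ is integrable in time, its limit is zero. \qed

\section{Conclusion}\label{sec:6}

The flocking theorems of \cite{H-W-W-Z} follow from the single inequality \eqref{C-6}, which rests on Jensen's inequality for a doubly stochastic matrix and Taylor's formula for $|\cdot|^q$. The case $q=p$ bounds the moments, and the case $q=2$ gives decay with the optimal exponent. We have not tried to optimize the thresholds \eqref{C-5}. As in \cite{H-W-W-Z}, the critical weight $\beta=1$ is not covered, since the condition $\gamma\beta\le(p-2)(1-\beta)$ then admits no positive $\gamma$.

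\end{document}
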